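# Solitary waves of Hamiltonian PDEs on large-scale flows

Claude

*Autonomous unpublished manuscript*

**Abstract**

Solitary waves that travel on a slowly varying solution of the dispersionless equations are expected to obey the zero-wavenumber limit of Whitham's modulation system. We prove this for a class of Hamiltonian PDEs that includes the generalized Korteweg–de Vries equations and the Euler–Korteweg systems. Neither integrability nor smallness of the waves or of the flow is assumed, and the only stability condition is that of Boussinesq. For a flow varying on the scale $1/\varepsilon$, the result holds over times of order $1/\varepsilon$ and for trains of up to $o(\varepsilon^{-1/4})$ solitary waves. We identify the radiated field, which shows that our bound on it is sharp. We also obtain the exact law of transmission through a rarefaction wave, and show that the conjugate wavenumber rule can predict a change of speed of the wrong sign. The results are unconditional for generalized Korteweg–de Vries and nonlinear Schrödinger equations. In the other cases they hold as long as the solution stays smooth.

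## Contents

1. Introduction
2. Formulations of the solitonic equations
3. Dynamics of trains of solitary waves
4. Asymptotics of the radiated field
5. Transmission through a simple wave

Appendix A. Lifespan in the semilinear cases

Appendix B. Symbolic index

# 1 Introduction

We study the motion of solitary waves on a background that is itself a solution, of large amplitude, varying slowly in space and time. A formal theory of this interaction exists and has been tested in experiments. Our aim is to justify it without integrability. We first recall the theory and the rigorous results that come closest to it.

## Hamiltonian systems of Korteweg type

We work in the class considered in [BMR21],

$$\partial_t\mathbf U=\partial_x(\mathbf B\,\delta\mathcal H[\mathbf U]),\tag{1}$$

where $\mathbf U$ has $N=1$ or $N=2$ components, $\mathbf B$ is a constant symmetric invertible matrix, and $\delta$ denotes the variational derivative. The class is made precise in Assumption 1. It contains the generalized Korteweg–de Vries (gKdV) equations, their quasilinear versions, and the Euler–Korteweg systems, among them the fluid form of nonlinear Schrödinger (NLS) equations.

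Set $\mathcal H_0(\mathbf U)=\mathcal H(\mathbf U,0)$. Solutions that depend only on the slow variables $(T,X)=(\varepsilon t,\varepsilon x)$ are described at leading order by

$$\partial_T\mathbf M=\partial_X(\mathbf B\nabla\mathcal H_0(\mathbf M)).\tag{2}$$

A smooth solution of (2) is called a *mean flow*.

## The soliton–mean flow problem

Place solitary waves, of width of order one, on a mean flow. In a time of order $1/\varepsilon$ they cross regions where the background changes by order one, and so do their amplitudes and speeds. Maiden, Anderson, Franco, El and Hoefer [MAF18] proposed to describe this by the zero-wavenumber limit of Whitham's equations, under the name of *solitonic dispersive hydrodynamics*. They tested its predictions on viscous fluid conduits.

The theory predicts, for instance, the amplitude with which a solitary wave emerges from a rarefaction wave. It extends the adiabatic theory of solitary waves [Gri79]. It has been developed for the cubic NLS equation [SHE18, IK22], for KdV [ACE23], for gKdV [KS23] and for the Serre–Green–Naghdi system [CEG25].

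The problem is to decide whether solutions of (1) do behave in this way. A second question comes with it. For non-integrable equations, the limiting system is often replaced by a rule that uses only the linear dispersion relation at an imaginary, or *conjugate*, wavenumber [El05, MAF18, KS23]. One would like to know whether true solutions follow that rule.

## The solitary wave limit of modulated equations

Our starting point is an idea of Benzoni-Gavage, Mietka and Rodrigues [BMR21]. Let $\mathcal Q(\mathbf U)=\frac12\mathbf U\cdot\mathbf B^{-1}\mathbf U$ be the impulse density. They describe a periodic wave by its wavenumber $k$, its mean value $\mathbf M$, and the integral $\alpha$ of $\mathcal Q(\mathbf U-\mathbf M)$ over one period. In these variables Whitham's equations read

$$\partial_Tk=\partial_X(\partial_\alpha\mathrm H),\qquad\partial_T\alpha=\partial_X(\partial_k\mathrm H),\qquad\partial_T\mathbf M=\partial_X(\mathbf B\nabla_{\mathbf M}\mathrm H),\tag{3}$$

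where $\mathrm H$ is the averaged Hamiltonian. They prove that $\mathrm H$ extends to $k=0$ as a $\mathcal C^2$ function. There $\mathrm H=\mathcal H_0(\mathbf M)$, and $\partial_k\mathrm H$ is the energy $h(\alpha,\mathbf M)$ of the solitary wave relative to its endstate. For small $k$, System (3) thus reduces to (2), together with

$$\partial_T\alpha=\partial_X\,h(\alpha,\mathbf M),\qquad\partial_Tk+\partial_X(ck)=0,\qquad c=-\partial_\alpha h.\tag{4}$$

The paper [BMR21] studies the structure of (3), and does not relate (4) to solutions of (1). We use its variables as coordinates for true solutions. To each solitary wave we attach the number $\alpha$ obtained by localizing the functional $\int\mathcal Q(\mathbf U-\mathbf M)$. With this choice the variations of the speeds cancel exactly in the energy balance.

## Earlier rigorous results

For integrable equations the interaction can be studied by inverse scattering; see [ACE23]. Results based on energy methods concern a soliton in a prescribed slowly varying medium.

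Dejak and Sigal [DS06] treated gKdV equations with a small external coefficient. Holmer [Hol11] treated KdV with a coefficient of order one, and obtained an error $O(\sqrt\varepsilon)$ by a local virial estimate. Subtracting a mean flow from KdV gives an equation of his type, up to a small forcing. The case of one KdV soliton in Theorem 1 below is therefore essentially due to him. Muñoz [Mun11] treated power nonlinearities with a slowly varying coefficient. Recently Holmer and Malik [HM26] obtained effective dynamics for gray solitons of the Gross–Pitaevskii equation in a slowly varying momentum field.

When the medium varies by order one, these results concern specific nonlinearities. We know of no such result for the class (1), and of none in which the number of solitons grows as $\varepsilon\to0$. The latter is what gives a meaning to the equation for $k$ in (4).

## Results and method

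The main statements are the following.

- Theorem 1 proves that $n\ll\varepsilon^{-1/4}$ stable solitary waves follow the characteristics of (4), with a remainder $O(n\sqrt\varepsilon)$ in the energy norm.
- Theorem 2 derives the equation for $k$ and identifies the remainder. It is the first-order correction to $\mathbf M$ predicted by (3), and the bound $n\sqrt\varepsilon$ is sharp.
- Theorem 3 gives the transmission law, and shows that the conjugate wavenumber rule fails for the quartic gKdV equation.

We do not treat collisions of solitary waves, nor mean flows after they break. The exponent $1/4$ is not claimed to be optimal.

The proof uses the energy relative to the mean flow, as in [GLT17], and localized impulses, as in [MMT02]. The difficulty is that the energy balance contains terms that are linear in the remainder. They are not small enough to be estimated directly, because each solitary wave sheds a long shelf [KN80]. We show that they are time derivatives, up to harmless errors. For this we test the equation against primitives of $\partial_\alpha\Phi$ and $\nabla_{\mathbf M}\Phi$, where $\Phi$ is the profile. A primitive of this kind was used in the instability proof of [BSS87]. No virial estimate and no approximate solution are needed, and this is why general nonlinearities and long trains are within reach.

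The setting is described in Section 2. The three theorems are proved in Sections 3, 4 and 5. Appendix A deals with existence of solutions, and Appendix B lists the notation.

**Notation.** Integrals in space are over $\mathbb R$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ product. Superscripts $v$ and $u$ denote the two components of a vector; when $N=1$ the second is to be dropped. We set

$$|\mathbf w|_1^2=|\mathbf w|^2+(\partial_x\mathbf w^v)^2,\qquad\|\mathbf w\|^2=\int|\mathbf w|_1^2.$$

# 2 Formulations of the solitonic equations

## 2.1 General framework

**Assumption 1.** *The functions $f$, $\kappa>0$ and $\tau>0$ are smooth on an open interval $I$, and $b\neq0$. One of the following holds:*

- *$N=1$, $\mathbf U=v$, $\mathbf B=b$, and $\mathcal H=\frac12\kappa(v)v_x^2+f(v)$;*
- *$N=2$, $\mathbf U=(v,u)$, $\mathbf B=\begin{pmatrix}0&b\\b&0\end{pmatrix}$, and $\mathcal H=\frac12\kappa(v)v_x^2+f(v)+\frac12\tau(v)u^2$.*

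We write $\mathbf A(\mathbf M)=\nabla^2\mathcal H_0(\mathbf M)$. The energy density relative to a state $\mathbf M$ is

$$\mathcal E(\mathbf M;\mathbf V)=\mathcal H(\mathbf M+\mathbf V,\mathbf V_x)-\mathcal H_0(\mathbf M)-\nabla\mathcal H_0(\mathbf M)\cdot\mathbf V.\tag{5}$$

For constant $\mathbf M$, the function $\mathbf M+\Phi(x-ct)$ is a solitary wave of (1) when $\Phi$ decays and

$$\delta\mathcal E(\mathbf M;\cdot)[\Phi]+c\,\mathbf B^{-1}\Phi=0.\tag{6}$$

Its Boussinesq moment of instability is $\mathcal M(c,\mathbf M)=\int\big(\mathcal E(\mathbf M;\Phi)+c\mathcal Q(\Phi)\big)$.

**Assumption 2.** *There is a smooth family $\Phi$ of solutions of (6), indexed by an open set of pairs $(c,\mathbf M)$ whose sections at fixed $\mathbf M$ are intervals, such that:*

1. *the matrix $\mathbf A(\mathbf M)+c\mathbf B^{-1}$ is positive definite;*
2. *$\Phi$ is even, $(\Phi^v)'$ vanishes only at $0$, and $\Phi$ decays exponentially with all its derivatives in $(\xi,c,\mathbf M)$, locally uniformly in $(c,\mathbf M)$;*
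3. *$\partial_c^2\mathcal M>0$.*

The first two conditions say that the profile is a homoclinic loop to a hyperbolic saddle, with a simple turning point. The third is the classical stability condition [GSS87, BSS87].

## 2.2 Equations in terms of the impulse

The impulse, energy and excess mass of the solitary wave are

$$\alpha=\int\mathcal Q(\Phi),\qquad h=\int\mathcal E(\mathbf M;\Phi),\qquad\mathbf S=\int\Phi.$$

By (6), $\alpha=\partial_c\mathcal M$, which increases with $c$. From now on we regard $\Phi$, $c$, $h$ and $\mathbf S$ as functions of $(\alpha,\mathbf M)$, which ranges over an open set $\mathcal O$.

**Proposition 1.** *We have $\partial_\alpha h=-c$ and*

$$\nabla_{\mathbf M}h=\nabla_{\mathbf M}\mathcal M=\int\nabla_{\mathbf M}\mathcal E(\mathbf M;\Phi)=-(\mathbf A+c\mathbf B^{-1})\,\mathbf S.\tag{7}$$

*The characteristic equations of the first equation in (4) are*

$$\dot X=c(\alpha,\mathbf M),\qquad\dot\alpha=\nabla_{\mathbf M}h\cdot\partial_X\mathbf M.\tag{8}$$

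*If $\mathbf M$ solves (2), then along any solution of (8),*

$$\dot\alpha+\mathbf S\cdot\mathbf B^{-1}\dot{\mathbf M}=0,\qquad\dot{\mathbf M}=(\partial_T+c\,\partial_X)\mathbf M.\tag{9}$$

*Proof.* Since $h=\mathcal M-c\,\partial_c\mathcal M$, we have $\partial_\alpha h=-c$ and the first equality in (7). The second holds because $\Phi$ is a critical point. For the third, note that $\nabla_{\mathbf V}\mathcal E=\nabla_{\mathbf M}\mathcal E+\mathbf A\mathbf V$ and integrate (6). Equations (8) follow from the chain rule. Finally, (9) follows from (7) and $\partial_T\mathbf M=\mathbf{BA}\,\partial_X\mathbf M$. $\square$

## 2.3 The linearized operator

Let $L$ be the linearization of (6) at $\Phi$. Differentiating (6) and the definition of $\alpha$ gives $L\Phi'=0$ and, for each component $M^i$ of $\mathbf M$,

$$\begin{aligned}L\,\partial_\alpha\Phi&=-(\partial_\alpha c)\,\mathbf B^{-1}\Phi,&\langle\mathbf B^{-1}\Phi,\partial_\alpha\Phi\rangle&=1,\\L\,\partial_{M^i}\Phi&=-(\partial_{M^i}c)\,\mathbf B^{-1}\Phi-\delta(\partial_{M^i}\mathcal E)[\Phi],\qquad&\langle\mathbf B^{-1}\Phi,\partial_{M^i}\Phi\rangle&=0.\end{aligned}\tag{10}$$

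Fix a nonzero odd function $\zeta\in\mathcal C_c^\infty(-1,1)$ that is nonnegative on $(0,1)$. Then $\langle\zeta,\Phi^v\rangle=0$ and $\langle\zeta,(\Phi^v)'\rangle\neq0$. The next lemma is classical [GSS87], and we recall its proof.

**Lemma 1.** *There are constants $\gamma>0$ and $C$, uniform on compact subsets of $\mathcal O$, such that*

$$\langle L\mathbf w,\mathbf w\rangle\ge\gamma\|\mathbf w\|^2-C\langle\mathbf B^{-1}\Phi,\mathbf w\rangle^2-C\langle\zeta,\mathbf w^v\rangle^2.\tag{11}$$

*Proof.* Completing the square in $\mathbf w^u$ gives

$$\langle L\mathbf w,\mathbf w\rangle=\int\tau\,(\mathbf w^u+\lambda\mathbf w^v)^2+\langle L_1\mathbf w^v,\mathbf w^v\rangle,\qquad L_1=-\partial_\xi\kappa\,\partial_\xi+W,$$

with $\lambda$ bounded. By Assumption 2(1), $W$ has a positive limit at infinity. The form is therefore the sum of a coercive form and a compact one.

The function $(\Phi^v)'$ lies in the kernel of $L_1$ and has exactly one zero. By Sturm's theory, the form has Morse index one and kernel $\mathbb R\Phi'$.

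By (10), $\langle L\partial_\alpha\Phi,\partial_\alpha\Phi\rangle=-\partial_\alpha c<0$, and the orthogonal of $\partial_\alpha\Phi$ for the form is the hyperplane $\langle\mathbf B^{-1}\Phi,\mathbf w\rangle=0$. On this hyperplane the form is thus nonnegative and vanishes only on $\mathbb R\Phi'$. If moreover $\langle\zeta,\mathbf w^v\rangle=0$, it is positive definite, hence coercive. This gives (11). The constants are locally uniform because all the forms depend continuously on $(\alpha,\mathbf M)$. $\square$

## 2.4 Mean flows and rays

**Assumption 3.**

1. *$\mathbf M$ is a smooth solution of (2) on $[0,T_0]\times\mathbb R$, constant for $X\le-X_0$ and constant for $X\ge X_0$. If $N=2$, then (2) is strictly hyperbolic along $\mathbf M$, that is, $f''(v)+\frac12\tau''(v)u^2>0$.*
2. *$\mathcal S$ is a compact subset of $[0,T_0]\times\mathbb R$, and $\alpha^*$ is a smooth function near $\mathcal S$ with $(\alpha^*,\mathbf M)\in\mathcal O$. The set $\mathcal S$ is a union of graphs of functions $X^*:[0,T_0]\to\mathbb R$ such that $(X^*,\alpha^*(\cdot,X^*))$ solves (8). These functions are called rays.*

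There are two main examples. In the first, $\mathcal S$ consists of finitely many solutions of (8) that do not meet. In the second, $\alpha^*$ is a smooth solution of the first equation in (4), and $\mathcal S$ is the strip between two of its characteristics.

We extend the speed $c(\alpha^*,\mathbf M)$ from a neighborhood of $\mathcal S$ to a smooth function $c^*$ on $[0,T_0]\times\mathbb R$, with bounded derivatives, such that

$$\mathbf A(\mathbf M)+c^*\mathbf B^{-1}\ \text{ is uniformly positive definite.}\tag{12}$$

This is possible because positivity is a convex condition on $c^*$. It suffices to interpolate by a cutoff with the speed $b(1-f''(v))$ if $N=1$, or $-b\tau'(v)u$ if $N=2$. Rays are integral curves of $c^*$, so their mutual distances change at most by a bounded factor.

Set $\bar{\mathbf U}(t,x)=\mathbf M(\varepsilon t,\varepsilon x)$. By a *smooth solution* of (1) we mean one for which $\mathbf V=\mathbf U-\bar{\mathbf U}$ is $\mathcal C^1$ in time with values in every $H^s(\mathbb R)$. A direct computation from (1) and (2) gives

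$$\partial_t\mathbf V=\partial_x(\mathbf B\,\delta\mathcal E^\varepsilon[\mathbf V]),\qquad\mathcal E^\varepsilon=\mathcal E(\bar{\mathbf U};\mathbf V)+\varepsilon^2\mathcal E_2(\varepsilon t,\varepsilon x,\mathbf V^v),\tag{13}$$

where

$$\mathcal E_2(T,X,y)=-\int_0^y\Big(\kappa(\mathbf M^v+s)\,\partial_X^2\mathbf M^v+\tfrac12\kappa'(\mathbf M^v+s)\,(\partial_X\mathbf M^v)^2\Big)\,ds.$$

Note that $\mathcal E_2$ vanishes for $|X|\ge X_0$.

Let $\mathcal E^\varepsilon_{,t}$ and $\mathcal E^\varepsilon_{,x}$ denote the derivatives of $\mathcal E^\varepsilon$ at fixed $(\mathbf V,\mathbf V_x)$. For instance,

$$\mathcal E^\varepsilon_{,x}=\varepsilon\,\partial_X\mathbf M\cdot\nabla_{\mathbf M}\mathcal E+\varepsilon^3\partial_X\mathcal E_2.$$

Multiplying (13) by $\delta\mathcal E^\varepsilon$ gives

$$\frac{d}{dt}\int\mathcal E^\varepsilon=\int\mathcal E^\varepsilon_{,t}.\tag{14}$$

Multiplying it by $\omega\,\mathbf B^{-1}\mathbf V$, for a weight $\omega(t,x)$, gives

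$$\frac{d}{dt}\int\omega\,\mathcal Q(\mathbf V)=\int\Big(\omega\,\mathcal E^\varepsilon_{,x}+\omega_t\,\mathcal Q(\mathbf V)-\omega_x\,\mathcal F-\omega_{xx}\,\mathcal G\Big),\tag{15}$$

with

$$\mathcal F=\mathbf V\cdot\nabla_{\mathbf V}\mathcal E^\varepsilon+2\kappa(v)(\mathbf V^v_x)^2-\mathcal E^\varepsilon,\qquad\mathcal G=\kappa(v)\,\mathbf V^v\mathbf V^v_x.$$

# 3 Dynamics of trains of solitary waves

## 3.1 Main statement

**Theorem 1.** *Under Assumptions 1–3, for every $d>0$ there are $\eta>0$ and $C$ with the following property. Let $\varepsilon>0$, $\mu\ge0$ and the integer $n\ge1$ satisfy*

$$n^2\sqrt\varepsilon+n\mu\le\eta.\tag{16}$$

*Let $X_1^*,\dots,X_n^*$ be rays whose initial positions are at least $d/n$ apart, and set $\alpha_j^*=\alpha^*(\cdot,X_j^*)$. Let $\mathbf U$ be a smooth solution of (1) on $[0,t_*]$, with $t_*\le T_0/\varepsilon$, such that*

$$\Big\|\mathbf U(0)-\bar{\mathbf U}(0)-\sum_j\Phi\big(\cdot-X_j^*(0)/\varepsilon\,;\,\alpha_j^*(0),\mathbf M(0,X_j^*(0))\big)\Big\|\le\mu.\tag{17}$$

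*Then there are $\mathcal C^1$ functions $x_j$, $\alpha_j$ on $[0,t_*]$ such that*

$$\mathbf U(t,x)=\mathbf M(\varepsilon t,\varepsilon x)+\sum_j\Phi\big(x-x_j(t)\,;\,\alpha_j(t),\mathbf M(\varepsilon t,\varepsilon x_j(t))\big)+\mathbf w(t,x),\tag{18}$$

*where*

$$\|\mathbf w(t)\|\le C(n\sqrt\varepsilon+\mu),\qquad|\varepsilon x_j(t)-X_j^*(\varepsilon t)|+|\alpha_j(t)-\alpha_j^*(\varepsilon t)|\le C(n^3\varepsilon+\mu).\tag{19}$$

*Moreover, $v$ stays in a fixed compact subset of $I$.*

**Remark 1.** For gKdV and NLS equations the solution exists up to $t_*=T_0/\varepsilon$; see Appendix A. When $n$ is fixed and $\mu=O(\varepsilon)$, each solitary wave is located to within a bounded number of its widths, after travelling a distance of order $1/\varepsilon$.

The rest of this section is devoted to the proof. Constants depend only on $d$ and on the data in Assumptions 1–3. By (16), $\varepsilon$ is as small as we wish and $n\le\varepsilon^{-1/4}$. We write $O(\varepsilon^\infty)$ for quantities that are bounded by $C_p\varepsilon^p$ for every $p$.

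## 3.2 Modulated variables

Fix a compact neighborhood $\mathcal K\subset\mathcal O$ of $(\alpha^*,\mathbf M)(\mathcal S)$. Choose $a>0$ such that $\Phi$ and its derivatives up to order four are $O(e^{-2a|\xi|})$ on $\mathcal K$. Choose a compact interval $I_0\subset I$ whose interior contains the range of the mean flow $\mathbf M^v$ and the ranges of the solitary waves with parameters in $\mathcal K$. We modify $f,\kappa,\tau$ outside $I_0$ so that they are defined on $\mathbb R$, with bounded derivatives.

Let $\theta>0$ be a small constant, and set

$$\ell=\frac{\theta}{n\varepsilon}\ge\theta\,\varepsilon^{-3/4},\qquad x_j^*(t)=\frac{X_j^*(\varepsilon t)}{\varepsilon},\qquad\chi_j(t,x)=\chi\Big(\frac{x-x_j^*(t)}{\ell}\Big).$$

Here $\chi\in\mathcal C_c^\infty(-\frac14,\frac14)$ takes values in $[0,1]$ and equals $1$ on $[-\frac18,\frac18]$. For $\theta$ small, the points $x_j^*(t)$ remain at least $\ell$ apart.

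We define the position and impulse of the $j$-th wave by

$$\int\zeta(x-x_j)\,\mathbf V^v\,dx=0,\qquad\alpha_j=\int\chi_j\,\mathcal Q(\mathbf V)\,dx.\tag{20}$$

We then set

$$\mathbf M_j=\mathbf M(\varepsilon t,\varepsilon x_j),\qquad c_j=c(\alpha_j,\mathbf M_j),\qquad\Phi_j=\Phi(\cdot-x_j;\alpha_j,\mathbf M_j),\qquad\Phi_\Sigma=\sum_j\Phi_j,$$

and $\mathbf w=\mathbf V-\Phi_\Sigma$. The errors are measured by

$$\rho=\|\mathbf w\|,\qquad\rho_j^2=\int(\chi_j+e_j)|\mathbf w|_1^2,\qquad D_j=|\varepsilon x_j-X_j^*|+|\alpha_j-\alpha_j^*|,$$

where $e_j=e^{-a|x-x_j|}$. We also set $e=\sum_je_j$.

We argue on a time interval on which

$$n\rho^2\le\eta_0^2,\qquad D_j\le\frac{\varepsilon\ell}{20}\quad\text{for all }j.\tag{21}$$

The small constants are chosen in the order $\theta$, $\eta_0$, $\eta$. Under (21) the following facts hold:

- $(\alpha_j,\mathbf M_j)\in\mathcal K$, and $v\in I_0$;
- $\chi_j=1$ on the *core* $\{|x-x_j|\le\ell/20\}$, and $\chi_j=0$ on the other cores;
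- $e\le C$, so that $\sum_j\rho_j^2\le C\rho^2$;
- $\int\zeta'(x-x_j)\mathbf V^v\,dx$ stays away from zero.

By the last fact and the implicit function theorem, $x_j$ continues as a $\mathcal C^1$ function as long as (21) holds.

At $t=0$, let $\mu_j$ be the norm of the error in (17) restricted to the support of $\chi_j$, so that $\sum\mu_j^2\le\mu^2$. The implicit function theorem gives a solution of (20) with

$$|x_j-x_j^*|+|\alpha_j-\alpha_j^*|\le C\mu_j+O(\varepsilon^\infty).$$

Each $\Phi_j$ then differs from the corresponding term of (17) by at most $(C\mu_j+O(\varepsilon^\infty))\,e_j$, and so does its derivative. Hence

$$\rho(0)+\max_jD_j(0)\le C\mu+O(\varepsilon^\infty).\tag{22}$$

In particular (21) holds strictly at $t=0$.

## 3.3 Expansions of densities

Call *density* a smooth function $\mathcal A(\mathbf M;\mathbf V)$ of $(\mathbf M,\mathbf V,\mathbf V_x^v)$ that vanishes when $(\mathbf V,\mathbf V^v_x)=0$ and is a polynomial of degree at most two in $(\mathbf V^u,\mathbf V^v_x)$. Let $\mathcal A'$ be its differential in $(\mathbf V,\mathbf V^v_x)$. The density is *of second order* if $\mathcal A'(\mathbf M;0)=0$. This is the case for $\mathcal E$, $\nabla_{\mathbf M}\mathcal E$, $\mathcal Q$, $\mathcal G$, and for $\mathcal F$ without its $\mathcal E_2$ part.

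**Lemma 2.** *Assume (21). For every density,*

$$\mathcal A(\bar{\mathbf U};\mathbf V)=\sum_j\mathcal A(\mathbf M_j;\Phi_j)+\mathcal A'(\bar{\mathbf U};\Phi_\Sigma)\mathbf w+O(|\mathbf w|_1^2+\varepsilon e).\tag{23}$$

*Suppose that $\mathcal A$ is of second order, that $\omega$ is bounded, and that $|\omega(x)-\omega(x_j)|\le C\varepsilon|x-x_j|$ on each core. Then*

$$\int\omega\,\mathcal A(\bar{\mathbf U};\mathbf V)=\sum_j\omega(x_j)\int\Big(\mathcal A(\mathbf M_j;\Phi_j)+\mathcal A'(\mathbf M_j;\Phi_j)\mathbf w\Big)+O(\rho^2+n\varepsilon).\tag{24}$$

*Proof.* Expand $\mathcal A$ at $\Phi_\Sigma$. The remainder is $O(|\mathbf w|_1^2)$, because $\mathbf w^v$ is bounded and $\mathcal A$ is at most quadratic in the other variables. Next,

$$\Big|\mathcal A(\bar{\mathbf U};\Phi_\Sigma)-\sum_j\mathcal A(\bar{\mathbf U};\Phi_j)\Big|\le C\sum_{i\ne j}|\Phi_i|_1|\Phi_j|_1\le C\varepsilon e,$$

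and

$$|\mathcal A(\bar{\mathbf U};\Phi_j)-\mathcal A(\mathbf M_j;\Phi_j)|\le C\varepsilon|x-x_j|\,|\Phi_j|_1\le C\varepsilon e_j.$$

This proves (23). If $\mathcal A$ is of second order, the same two bounds apply to $\mathcal A'$. Since $|\omega-\omega(x_j)|\,|\Phi_j|_1\le C\varepsilon e_j$, integration gives (24). $\square$

We apply (23) to the first derivatives of $\mathcal E$. The quantity

$$\mathbf R=\delta\mathcal E^\varepsilon[\mathbf V]-\sum_i\delta\mathcal E(\mathbf M_i;\cdot)[\Phi_i]=\delta\mathcal E^\varepsilon[\mathbf V]+\sum_ic_i\mathbf B^{-1}\Phi_i$$

can be written as $\mathbf R_0-\partial_x\mathbf R_1$, with

$$|\mathbf R_0|+|\mathbf R_1|\le C\big(|\mathbf w|_1+|\mathbf w|_1^2+\varepsilon e+\varepsilon^2\big).\tag{25}$$

Let $L_j$ be the operator $L$ at $\Phi_j$, and let $\mathbf Z$ be $O(e_j^2)$ together with its first two derivatives. Then $|\mathbf Z|_1(|\bar{\mathbf U}-\mathbf M_j|+|\Phi_\Sigma-\Phi_j|_1)\le C\varepsilon e_j$, so (23) also gives

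$$\langle\mathbf Z,\mathbf R+c_j\mathbf B^{-1}\mathbf w\rangle=\langle L_j\mathbf Z,\mathbf w\rangle+O(\rho_j^2+\varepsilon).\tag{26}$$

Two quantities that are linear in $\mathbf w$ at leading order will matter:

$$\beta_j=\dot x_j-c_j,\qquad\mathbf l_j=\int(\nabla_{\mathbf M}\mathcal E)'(\mathbf M_j;\Phi_j)\,\mathbf w\ \in\mathbb R^N.$$

In the next lemma, $\nabla_{\mathbf M}h$ is evaluated at $(\alpha_j,\mathbf M_j)$ and $\partial_X\mathbf M$ at $(\varepsilon t,\varepsilon x_j)$.

**Lemma 3.** *Assume (21). Then*

$$|\beta_j|\le C(\rho_j+\varepsilon),\qquad|\langle\mathbf B^{-1}\Phi_j,\mathbf w\rangle|\le C\rho_j^2+O(\varepsilon^\infty),\tag{27}$$

$$\dot\alpha_j=\varepsilon\,\partial_X\mathbf M\cdot(\nabla_{\mathbf M}h+\mathbf l_j)+\varepsilon\,O(n\rho^2+n^2\varepsilon).\tag{28}$$

*In particular $|\dot\alpha_j|+|\dot{\mathbf M}_j|+|\dot c_j|\le C\varepsilon$.*

*Proof.* Differentiate the first relation in (20) and use (13). With $\zeta'$ evaluated at $x-x_j$, we find

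$$\beta_j\int\zeta'\,\mathbf V^v=-c_j\int\zeta'\,\mathbf w^v-\int\zeta'\,(\mathbf{BR})^v+O(\varepsilon^\infty).$$

By (25), this gives the bound on $\beta_j$.

Since $\int\mathcal Q(\Phi_j)=\alpha_j$, the second relation in (20) reads

$$\langle\mathbf B^{-1}\Phi_j,\mathbf w\rangle+\int\chi_j\mathcal Q(\mathbf w)=O(\varepsilon^\infty).$$

This completes (27).

For (28), use (15) with $\omega=\chi_j$. The derivatives of $\chi_j$ are $O(1/\ell)=O(n\varepsilon)$ and vanish on all cores. By (24) they contribute $O(n\varepsilon(\rho^2+n\varepsilon))$. The terms in $\mathcal E_2$ contribute $O(\varepsilon^2)$. What remains is $\varepsilon\int\chi_j\,\partial_X\mathbf M\cdot\nabla_{\mathbf M}\mathcal E$, and we conclude by (24) and (7). $\square$

## 3.4 The linear terms are time derivatives

The bound $|\beta_j|+|\mathbf l_j|\le C(\rho_j+\varepsilon)$ would only give $\rho=O(1)$ at times of order $1/\varepsilon$. The following proposition is the main step of the proof. Set

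$$r_j=\rho_j^2+\frac{\rho^2}{n}+n\varepsilon,\qquad\text{so that}\qquad\sum_jr_j\le C(\rho^2+n^2\varepsilon).$$

**Proposition 2.** *Assume (21). There are $\mathcal C^1$ functions $K_j(t)\in\mathbb R$ and $\mathbf K_j(t)\in\mathbb R^N$ such that*

$$|K_j|+|\mathbf K_j|\le C\varepsilon^{-1/2}\rho,\qquad\beta_j=-\dot K_j+O(r_j),\qquad\mathbf l_j=\dot{\mathbf K}_j+O(r_j).\tag{29}$$

*Proof.* By Lemma 3, $\partial_t\Phi_i=-\dot x_i\,\partial_x\Phi_i+O(\varepsilon e_i)$. Hence (13) becomes

$$\partial_t\mathbf w=\partial_x\Big(\mathbf{BR}+\sum_i\beta_i\Phi_i\Big)+O(\varepsilon e).\tag{30}$$

Let $\mathbf Z$ be one of the functions $\partial_\alpha\Phi$, $\partial_{M^i}\Phi$, and let

$$\Psi(\xi;\alpha,\mathbf M)=\mathbf B^{-1}\int_0^\xi\mathbf Z(\xi';\alpha,\mathbf M)\,d\xi'.$$

This function does not decay, but it is bounded together with its derivatives in $(\xi,\alpha,\mathbf M)$. We cut it off at the scale of the mean flow, and define

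$$\mathbf G=\chi(\varepsilon(x-x_j))\,\Psi(x-x_j;\alpha_j,\mathbf M_j),\qquad K=\langle\mathbf G,\mathbf w\rangle.$$

The support of $\mathbf G$ has length at most $1/\varepsilon$, so $|K|\le C\varepsilon^{-1/2}\rho$. On this support, $\partial_t\mathbf G=-\dot x_j\,\partial_x\mathbf G+O(\varepsilon)$ by Lemma 3. Together with (30), this yields

$$\dot K=-\Big\langle\partial_x\mathbf G,\ \dot x_j\mathbf w+\mathbf{BR}+\sum_i\beta_i\Phi_i\Big\rangle+O(\sqrt\varepsilon\,\rho+n\varepsilon).$$

Now $\partial_x\mathbf G=\chi\,\mathbf B^{-1}\mathbf Z_j+\varepsilon\chi'\Psi$, where $\mathbf Z_j=\mathbf Z(\cdot-x_j;\alpha_j,\mathbf M_j)$. We treat the two parts in turn.

The part $\varepsilon\chi'\Psi$ and its derivative are $O(\varepsilon)$ on a set of length at most $1/\varepsilon$. By (25) and $|\beta_i|\le C$, its contribution is $O(\sqrt\varepsilon\,\rho+n\varepsilon)$. This accounts for all the other solitary waves that meet the support of $\mathbf G$.

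In the part $\chi\,\mathbf B^{-1}\mathbf Z_j$, the cutoff and the terms with $i\ne j$ can be dropped at a cost $O(\varepsilon^\infty)$. We write $\dot x_j=c_j+\beta_j$, use (26), and note that $|\beta_j\langle\mathbf Z_j,\mathbf B^{-1}\mathbf w\rangle|\le C(\rho_j^2+\varepsilon)$.

Since $\sqrt\varepsilon\,\rho\le\rho^2/n+n\varepsilon$, we arrive at

$$\dot K=-\langle L_j\mathbf Z_j,\mathbf w\rangle-\beta_j\langle\mathbf B^{-1}\Phi_j,\mathbf Z_j\rangle+O(r_j).\tag{31}$$

It remains to insert (10), recalling from (27) that $\langle\mathbf B^{-1}\Phi_j,\mathbf w\rangle=O(r_j)$. For $\mathbf Z=\partial_\alpha\Phi$ we get $\dot K=-\beta_j+O(r_j)$. For $\mathbf Z=\partial_{M^i}\Phi$ we get that $\dot K$ is the $i$-th component of $\mathbf l_j$, up to $O(r_j)$. $\square$

## 3.5 A Lyapunov functional

Define a speed field that equals $c_j$ on the $j$-th core,

$$\nu(t,x)=c^*(\varepsilon t,\varepsilon x)+\sum_j\chi_j(t,x)\,\big(c_j(t)-c^*(\varepsilon t,\varepsilon x)\big).$$

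By (21), $|c_j-c^*|\le C\varepsilon\ell\le C\theta$ on the support of $\chi_j$, with $C$ independent of $\theta$. This has two consequences.

First, if $\theta$ is small, (12) remains true with $\nu$ in place of $c^*$.

Second, the functions $\nu_x$, $\nu_{xx}$ and $\nu_t-\sum_j\dot c_j\chi_j$ are $O(\varepsilon)$, and they vanish on all cores.

Our functional is

$$\Lambda=\int\big(\mathcal E^\varepsilon+\nu\,\mathcal Q(\mathbf V)\big)\,dx-\sum_j\mathcal M(c_j,\mathbf M_j).$$

We also need the coefficients

$$\mathbf p_j=(\partial_T\mathbf M+c_j\partial_X\mathbf M)(\varepsilon t,\varepsilon x_j),\qquad g_j=\nabla_{\mathbf M}h(\alpha_j,\mathbf M_j)\cdot\partial_X\mathbf M(\varepsilon t,\varepsilon x_j).$$

They are bounded, and their time derivatives are $O(\varepsilon)$.

**Proposition 3.** *Assume (21). For some $\gamma>0$,*

$$\gamma\rho^2-Cn\varepsilon\le\Lambda\le C(\rho^2+n\varepsilon),\tag{32}$$

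$$\dot\Lambda=\varepsilon\sum_j(\mathbf p_j\cdot\mathbf l_j-g_j\beta_j)+\varepsilon\,O(\rho^2+n\varepsilon).\tag{33}$$

*Proof.* We have $\varepsilon^2\int|\mathcal E_2|=O(\varepsilon)$. Expand $\mathcal E+\nu\mathcal Q$ at $\Phi_\Sigma$ to second order, and treat the terms of order zero and one as in Lemma 2. The former add up to $\sum\mathcal M(c_j,\mathbf M_j)+O(n\varepsilon)$. The latter are $O(n\varepsilon)$, by (6). Every cubic term contains a factor $\mathbf w^v$, and $\sup|\mathbf w^v|\le C\rho$. Thus

$$\Lambda=\tfrac12\,\mathsf q(\mathbf w)+O(\rho^3+n\varepsilon),$$

where $\mathsf q$ is the second variation of $\int(\mathcal E(\bar{\mathbf U};\cdot)+\nu\mathcal Q)$ at $\Phi_\Sigma$. The upper bound in (32) follows.

For the lower bound, take smooth functions $\phi_0,\dots,\phi_n$ with $\sum\phi_j^2=1$ and $|\phi_j'|\le C\sqrt\varepsilon$. For $j\ge1$ we require that $\phi_j=1$ for $|x-x_j|\le\varepsilon^{-1/2}$ and $\phi_j=0$ for $|x-x_j|\ge2\varepsilon^{-1/2}$, so that $\phi_j$ is supported in the $j$-th core. Then

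$$\mathsf q(\mathbf w)=\sum_{j=0}^n\mathsf q(\phi_j\mathbf w)+O(\sqrt\varepsilon\rho^2),\qquad\rho^2=\sum_{j=0}^n\|\phi_j\mathbf w\|^2+O(\sqrt\varepsilon\rho^2).$$

On the support of $\phi_0$ we have $|\Phi_\Sigma|_1=O(\varepsilon^\infty)$. The positivity of $\kappa$ and of $\mathbf A+\nu\mathbf B^{-1}$ then gives $\mathsf q(\phi_0\mathbf w)\ge\gamma\|\phi_0\mathbf w\|^2$.

On the support of $\phi_j$, $j\ge1$, the coefficients of $\mathsf q$ differ from those of $L_j$ by $O(\sqrt\varepsilon)$. By (20) and the parity of $\Phi$, $\langle\zeta(\cdot-x_j),\mathbf w^v\rangle=O(\varepsilon^\infty)$. Lemma 1 and (27) give

$$\mathsf q(\phi_j\mathbf w)\ge\tfrac\gamma2\|\phi_j\mathbf w\|^2-C\rho_j^4+O(\varepsilon^\infty).$$

Summing over $j$, and taking $\eta_0$ small, proves (32) with a smaller $\gamma$.

To prove (33), add (14) and (15) with $\omega=\nu$. By the definition (20) of $\alpha_j$, the part $\sum\dot c_j\chi_j$ of $\nu_t$ contributes exactly $\sum\dot c_j\alpha_j$. By (24), the rest of $\nu_t$, together with $\nu_x$ and $\nu_{xx}$, contributes $\varepsilon\,O(\rho^2+n\varepsilon)$. The terms in $\mathcal E_2$ contribute $O(\varepsilon^2)$. By (24) and (7), the remaining term is

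$$\varepsilon\int(\partial_T\mathbf M+\nu\,\partial_X\mathbf M)\cdot\nabla_{\mathbf M}\mathcal E=\varepsilon\sum_j\mathbf p_j\cdot\big(\nabla_{\mathbf M}h(\alpha_j,\mathbf M_j)+\mathbf l_j\big)+\varepsilon\,O(\rho^2+n\varepsilon).$$

On the other hand,

$$\frac{d}{dt}\mathcal M(c_j,\mathbf M_j)=\alpha_j\dot c_j+\varepsilon\,\mathbf p_j\cdot\nabla_{\mathbf M}h(\alpha_j,\mathbf M_j)+\varepsilon\,g_j\beta_j.$$

Subtracting gives (33). $\square$

## 3.6 Proof of Theorem 1

Set

$$\widetilde\Lambda=\Lambda-\varepsilon\sum_j(\mathbf p_j\cdot\mathbf K_j+g_jK_j).$$

By (29) the correction is at most $Cn\sqrt\varepsilon\,\rho$. By (32) and Young's inequality,

$$\tfrac\gamma2\rho^2-Cn^2\varepsilon\le\widetilde\Lambda\le C(\rho^2+n^2\varepsilon).$$

By (33) and (29), and since $\dot{\mathbf p}_j$ and $\dot g_j$ are $O(\varepsilon)$,

$$\Big|\frac{d\widetilde\Lambda}{dt}\Big|\le C\varepsilon\Big(\rho^2+n\varepsilon+\sum_jr_j+n\sqrt\varepsilon\,\rho\Big)\le C\varepsilon(\rho^2+n^2\varepsilon).$$

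As $\varepsilon t\le T_0$, Gronwall's lemma and (22) give $\rho\le C\rho_*$, where $\rho_*=n\sqrt\varepsilon+\mu$.

We turn to the parameters. We have $\frac{d}{dt}(\varepsilon x_j)=\varepsilon c_j+\varepsilon\beta_j$, and $\dot\alpha_j$ is given by (28). Since $r_j\le C\rho_*^2$, Proposition 2 and an integration by parts in time give

$$\varepsilon\Big|\int_0^t\beta_j\Big|+\varepsilon\Big|\int_0^t\partial_X\mathbf M\cdot\mathbf l_j\Big|\le C(\sqrt\varepsilon\,\rho_*+\rho_*^2)\le C\rho_*^2.$$

Hence $(\varepsilon x_j,\alpha_j)$, as a function of $T=\varepsilon t$, satisfies the integral form of (8) up to an error $O(n\rho_*^2)$. Gronwall's lemma, (22) and (16) yield

$$D_j\le C(\mu+n\rho_*^2)\le C(\mu+n^3\varepsilon).$$

These are the bounds (19). By (16) they imply $n\rho^2\le C\eta^2$ and $D_j\le C\eta/n$. Since $\varepsilon\ell=\theta/n$, they improve (21) strictly when $\eta$ is small. So (21) holds on the whole of $[0,t_*]$, and the proof is complete. $\square$

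# 4 Asymptotics of the radiated field

We now let $\varepsilon\to0$ along a sequence. We consider solutions as in Theorem 1, defined on $[0,T_0/\varepsilon]$, with

$$n^4\varepsilon\to0,\qquad\mu=o(n\sqrt\varepsilon),\qquad\frac1n\sum_j\delta_{X_j^*(0)}\rightharpoonup k_0.$$

The number $n$ may stay bounded or tend to infinity. Let $k(T)$ be the image of the measure $k_0$ by the flow of $c^*$. It solves $\partial_Tk+\partial_X(c^*k)=0$. Set

$$\mathbf r^\varepsilon(T,X)=\frac{1}{n\varepsilon}\,\mathbf w\Big(\frac T\varepsilon,\frac X\varepsilon\Big),\qquad\dot{\mathbf S}=(\partial_T+c^*\partial_X)\,\mathbf S(\alpha^*,\mathbf M).$$

**Theorem 2.** *For every $T\in[0,T_0]$:*

1. *The measure $\frac1n\sum_j\delta_{(\varepsilon x_j,\alpha_j)}$, taken at time $T/\varepsilon$, converges weakly to the image of $k(T)$ by $X\mapsto(X,\alpha^*(T,X))$.*
2. *The function $\mathbf r^\varepsilon(T)$ converges weakly in $L^2$ to $\mathbf r(T)$, where*

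$$\partial_T\mathbf r-\partial_X(\mathbf{BA}(\mathbf M)\,\mathbf r)=-k\,\dot{\mathbf S},\qquad\mathbf r(0)=0.\tag{34}$$

*If $k\dot{\mathbf S}\not\equiv0$, then $\liminf\ (n\sqrt\varepsilon)^{-1}\sup_t\|\mathbf w(t)\|>0$.*

*Proof.* The first statement follows from (19). Next, $\|\mathbf r^\varepsilon\|_{L^2}=\|\mathbf w\|_{L^2}/(n\sqrt\varepsilon)$. This is bounded by (19), and tends to zero at $T=0$ by (22).

Let $\mathbf G(T,X)$ be smooth with compact support. By (13),

$$\frac{d}{dT}\int\mathbf G\cdot\mathbf V\,dx=\int\big(\partial_T\mathbf G\cdot\mathbf V-\mathbf B\partial_X\mathbf G\cdot\delta\mathcal E^\varepsilon\big)\,dx.$$

Here

$$\delta\mathcal E^\varepsilon=\mathbf A\mathbf V+\nabla_{\mathbf M}\mathcal E-\partial_x(\nabla_{\mathbf V_x}\mathcal E)+O(\varepsilon^2).$$

After an integration by parts, the last two terms contribute $O(n\varepsilon+\sqrt\varepsilon\rho)$. We apply (24) to $\nabla_{\mathbf M}\mathcal E$, and note that $\sum_j|\mathbf l_j|\le C\sqrt n\,\rho$. In the terms that are linear in $\mathbf V$, each $\Phi_j$ may be replaced by the point mass $\mathbf S_j\delta_{x_j}$, where $\mathbf S_j=\mathbf S(\alpha_j,\mathbf M_j)$, at a total cost $O(n\varepsilon)$.

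Divide by $n$, integrate in time and use (7). All errors are then $O(\sqrt{n\varepsilon})$, and we obtain

$$\Big[\int\mathbf G\cdot\mathbf r^\varepsilon\,dX+\frac1n\sum_j\mathbf G\cdot\mathbf S_j\Big]_0^T=\int_0^T\!\Big(\int(\partial_T\mathbf G-\mathbf{AB}\,\partial_X\mathbf G)\cdot\mathbf r^\varepsilon\,dX+\frac1n\sum_j(\partial_T\mathbf G+c_j\partial_X\mathbf G)\cdot\mathbf S_j\Big)+o(1).$$

In the sums, $\mathbf G$ is evaluated at $X=\varepsilon x_j$. By (19) we may replace $(\varepsilon x_j,\alpha_j)$ by $(X_j^*,\alpha_j^*)$. Integrating by parts along the rays then gives

$$\int\mathbf G(T)\cdot\mathbf r^\varepsilon(T)\,dX=\int_0^T\!\!\int(\partial_T\mathbf G-\mathbf{AB}\,\partial_X\mathbf G)\cdot\mathbf r^\varepsilon\,dX-\int_0^T\!\!\int\mathbf G\cdot\dot{\mathbf S}\,dk+o(1).\tag{35}$$

The system $\partial_T\mathbf G=\mathbf{AB}\,\partial_X\mathbf G$ is linear and strictly hyperbolic. It has a smooth compactly supported solution on $[0,T]$ for any prescribed $\mathbf G(T)\in\mathcal C_c^\infty$. With this choice, (35) shows that $\mathbf r^\varepsilon(T)$ has a weak limit $\mathbf r(T)$. With a general $\mathbf G$, it shows that $\mathbf r$ solves (34).

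Finally, if $k\dot{\mathbf S}\not\equiv0$, then $\mathbf r(T)\ne0$ for some $T$. The last statement follows from the weak lower semicontinuity of the $L^2$ norm. $\square$

**Remark 2.** The local mean value of $\mathbf U$ is thus $\mathbf M+n\varepsilon\,\mathbf m+o(n\varepsilon)$ in the sense of distributions, with $\mathbf m=\mathbf r+k\mathbf S$. By (34) and (7),

$$\partial_T\mathbf m=\partial_X\,\mathbf B\big(\mathbf A\mathbf m+k\,\nabla_{\mathbf M}h\big).$$

This is the last equation of (3), linearized at $k=0$. The coupling coefficient $\partial_k\nabla_{\mathbf M}\mathrm H=\nabla_{\mathbf M}\mathcal M$ found in [BMR21] is therefore seen by true solutions.

# 5 Transmission through a simple wave

Suppose that $\mathbf M=\mathbf M^\circ(s(T,X))$ for a smooth curve $\mathbf M^\circ$ and a smooth scalar function $s$. This always holds when $N=1$, and it holds for simple waves when $N=2$. Equation (9) then leads to the ordinary differential equation

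$$\frac{d\mathsf a}{ds}=-\mathbf S(\mathsf a,\mathbf M^\circ(s))\cdot\mathbf B^{-1}\frac{d\mathbf M^\circ}{ds},\tag{36}$$

which does not involve the shape of the mean flow.

For the gKdV equation

$$\partial_tv+\partial_xF(v)+\partial_x^3v=0$$

we have $b=\kappa=1$, $f'=-F$ and $\mathbf A=-F'(M)$. Here it is convenient to return to the parameters $(c,M)$. By (7),

$$\partial_M\alpha=\partial_c\partial_M\mathcal M=-S-(c-F'(M))\,\partial_cS.$$

Hence (36) becomes

$$\frac{dc}{dM}=(c-F'(M))\,\frac{\partial_cS}{\partial_c\alpha}.\tag{37}$$

The conjugate wavenumber rule [MAF18, KS23] sets $\tilde\omega=F'(M)\tilde k+\tilde k^3$ and $c=\tilde\omega/\tilde k$, and postulates that $d\tilde k/dM=\partial_M\tilde\omega/(F'(M)-\partial_{\tilde k}\tilde\omega)$. This amounts to

$$\frac{dc}{dM}=\frac13F''(M).\tag{38}$$

For KdV, where $F=v^2/2$, we have $S=12(c-M)^{1/2}$ and $\alpha=12(c-M)^{3/2}$, so the two laws agree. For the Serre–Green–Naghdi system, it was found in [CEG25], at the level of modulation equations, that the rule is only an approximation.

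**Theorem 3.**

1. *In the setting of Theorem 1, let $n=1$, $\mu=O(\varepsilon)$ and $t_*=T_0/\varepsilon$. Suppose that the ray goes from $s=s_-$ at $T=0$ to $s=s_+$ at $T=T_0$. Then $\alpha_1(t_*)=\mathsf a(s_+)+O(\varepsilon)$, where $\mathsf a$ solves (36) with $\mathsf a(s_-)=\alpha_1^*(0)$.*
2. *Let $F(v)=v^4$, and let $0<M_-<M_+$ be small. A solitary wave of speed $1$ on the state $M_-$ crosses any smooth rarefaction wave from $M_-$ to $M_+$. It emerges with speed $c_++O(\varepsilon)$, where $c_+<1$. Rule (38) predicts the speed $1+\frac43(M_+^3-M_-^3)>1$.*

*Proof.* By (9), the functions $\alpha_1^*(T)$ and $\mathsf a(s(T,X_1^*(T)))$ solve the same differential equation in $T$. They coincide as long as the second is defined. It is defined up to $T_0$, because $(\alpha_1^*,\mathbf M)$ stays in a compact subset of $\mathcal O$. The first statement now follows from (19).

For the second, let $Q$ be the positive even decaying solution of $Q''=Q-Q^4$. At $M=0$ the profile is $\Phi=c^{1/3}Q(\sqrt c\,\xi)$, so that

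$$S=c^{-1/6}\int Q,\qquad\alpha=\frac12c^{1/6}\int Q^2.$$

The turning point of the profile is simple, and $\partial_c\alpha>0$. Hence Assumption 2 holds near $(c,M)=(1,0)$. At that point the right-hand side of (37) equals $-2\int Q\big/\int Q^2$, which is negative, and it remains negative nearby. For $M_\pm$ small, the solution of (37) with $c(M_-)=1$ therefore exists on $[M_-,M_+]$, stays close to $1$, and satisfies $c_+:=c(M_+)<1$.

A rarefaction wave here means a solution of (2) whose initial datum is smooth, nondecreasing, and equal to $M_\pm$ near $\pm\infty$. It is smooth for all $T\ge0$, since $F''>0$ on $[M_-,M_+]$. Its characteristic speeds are at most $4M_+^3<c_+$. So the ray that starts behind it with speed $1$ is ahead of it after some finite time $T_0$. We conclude by the first statement and Proposition A below. $\square$

# Appendix

## A Lifespan in the semilinear cases

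**Proposition A.** *Suppose that either $N=1$ and $\kappa$ is constant, or $N=2$, $b=-1$, $\tau(v)=v$ and $\kappa(v)=1/(4v)$. Suppose that (16) and (17) hold, and that $\mathbf U(0)-\bar{\mathbf U}(0)$ belongs to every $H^s$. Then there is a smooth solution on $[0,T_0/\varepsilon]$ with this initial datum.*

*Proof.* Here $\varepsilon$ is fixed, and constants may depend on it.

In the first case the equation is gKdV, up to a rescaling. The usual energy method [Kat83], applied to $V=v-\bar v$, gives a local smooth solution. It continues as long as $v$ stays in a compact subset of $I$ and $V$ stays bounded in $H^2$. Theorem 1 gives the first condition, and a bound on $V$ in $H^1$. Integrations by parts give

$$\frac{d}{dt}\int\Big(v_{xx}^2-\frac53F'(v)v_x^2\Big)=\int\Big(\frac1{12}F''''(v)\,v_x^5+\frac53F'(v)F''(v)\,v_x^3\Big).$$

Since $\|v_x\|_{L^\infty}^2\le\|v_x\|_{L^2}\|v_{xx}\|_{L^2}$, the right-hand side is at most $C(1+\|v_{xx}\|_{L^2}^2)$. The $H^2$ bound follows by Gronwall's lemma.

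In the second case, (1) is the fluid form of

$$i\psi_t=-\tfrac12\psi_{xx}+f'(|\psi|^2)\psi,\qquad v=|\psi|^2,\qquad u=\operatorname{Im}(\psi_x/\psi).$$

By (2) there is $\bar\varphi$ with $\bar\varphi_x=\bar u$ and $\bar\varphi_t=-\frac12\bar u^2-f'(\bar v)$. Set

$$\vartheta(x)=\int_0^x(u-\bar u)(0,y)\,dy,\qquad\psi_\circ=\sqrt{\bar v}\,e^{i(\bar\varphi+\vartheta)},\qquad\psi(0)=\sqrt{v(0)}\,e^{i(\bar\varphi(0)+\vartheta)}.$$

All derivatives of $\psi_\circ$ are bounded, and $\psi_\circ$ solves the Schrödinger equation up to a residual that lies in every $H^s$. So $\psi-\psi_\circ$ solves a semilinear Schrödinger equation in $H^s$, for every $s\ge1$. Its solution continues as long as $|\psi|^2$ stays in a compact subset of $I\subset(0,\infty)$. During that time it defines a smooth solution of (1), and Theorem 1 provides the required bound. $\square$

## B Symbolic index

| Symbol | Meaning | Section |
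|---|---|---|
| $\mathbf M$, $\bar{\mathbf U}$ | mean flow, in slow and in fast variables | 1, 2.4 |
| $\mathbf A$ | Hessian of $\mathcal H_0$ | 2.1 |
| $\mathcal E$, $\mathcal E^\varepsilon$ | relative energy densities | 2.1, 2.4 |
| $\Phi$, $c$, $\mathcal M$ | profile, speed, moment of instability | 2.1 |
| $\alpha$, $h$, $\mathbf S$ | impulse, energy, excess mass | 2.2 |
| $X_j^*$, $\alpha_j^*$, $c^*$ | rays, their impulses, extended speed | 2.4, 3.1 |
| $x_j$, $\alpha_j$, $\mathbf w$ | modulated variables and remainder | 3.2 |
| $\rho$, $\rho_j$, $D_j$, $r_j$ | sizes of errors | 3.2, 3.4 |
| $\beta_j$, $\mathbf l_j$; $K_j$, $\mathbf K_j$ | linear terms; their approximate primitives | 3.3, 3.4 |
| $\nu$, $\Lambda$ | speed field, Lyapunov functional | 3.5 |

# References

[ACE23] M. J. Ablowitz, J. T. Cole, G. A. El, M. A. Hoefer, X.-D. Luo. Soliton–mean field interaction in Korteweg–de Vries dispersive hydrodynamics. *Stud. Appl. Math.* 151 (2023).

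[BMR21] S. Benzoni-Gavage, C. Mietka, L. M. Rodrigues. Modulated equations of Hamiltonian PDEs and dispersive shocks. *Nonlinearity* 34 (2021).

[BSS87] J. L. Bona, P. E. Souganidis, W. A. Strauss. Stability and instability of solitary waves of Korteweg–de Vries type. *Proc. R. Soc. A* 411 (1987).

[CEG25] T. Congy, G. A. El, S. Gavrilyuk, M. A. Hoefer, K.-M. Shyue. Solitary wave–mean flow interaction in strongly nonlinear dispersive shallow water waves (2025).

[DS06] S. I. Dejak, I. M. Sigal. Long-time dynamics of KdV solitary waves over a variable bottom. *Comm. Pure Appl. Math.* 59 (2006).

[El05] G. A. El. Resolution of a shock in hyperbolic systems modified by weak dispersion. *Chaos* 15 (2005).

[GLT17] J. Giesselmann, C. Lattanzio, A. E. Tzavaras. Relative energy for the Korteweg theory and related Hamiltonian flows in gas dynamics. *Arch. Ration. Mech. Anal.* 223 (2017).

[Gri79] R. Grimshaw. Slowly varying solitary waves. I. Korteweg–de Vries equation. *Proc. R. Soc. A* 368 (1979).

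[GSS87] M. Grillakis, J. Shatah, W. Strauss. Stability theory of solitary waves in the presence of symmetry, I. *J. Funct. Anal.* 74 (1987).

[HM26] J. Holmer, N. Malik. Effective dynamics of gray solitons in a slowly varying momentum field. arXiv:2611.40193 (2026).

[Hol11] J. Holmer. Dynamics of KdV solitons in the presence of a slowly varying potential. *Int. Math. Res. Not.* (2011).

[IK22] S. K. Ivanov, A. M. Kamchatnov. Motion of dark solitons in a non-uniform flow of Bose–Einstein condensate. arXiv:2208.12283 (2022).

[Kat83] T. Kato. On the Cauchy problem for the (generalized) Korteweg–de Vries equation. In *Studies in Applied Mathematics*, Adv. Math. Suppl. Stud. 8 (1983).

[KN80] C. J. Knickerbocker, A. C. Newell. Shelves and the Korteweg–de Vries equation. *J. Fluid Mech.* 98 (1980).

[KS23] A. M. Kamchatnov, D. V. Shaykin. Propagation of generalized Korteweg–de Vries solitons along large-scale waves. *Phys. Rev. E* 108 (2023), 054205.

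[MAF18] M. D. Maiden, D. V. Anderson, N. A. Franco, G. A. El, M. A. Hoefer. Solitonic dispersive hydrodynamics: theory and observation. *Phys. Rev. Lett.* 120 (2018), 144101.

[MMT02] Y. Martel, F. Merle, T.-P. Tsai. Stability and asymptotic stability in the energy space of the sum of $N$ solitons for subcritical gKdV equations. *Comm. Math. Phys.* 231 (2002).

[Mun11] C. Muñoz. On the soliton dynamics under slowly varying medium for generalized Korteweg–de Vries equations. *Anal. PDE* 4 (2011).

[SHE18] P. Sprenger, M. A. Hoefer, G. A. El. Hydrodynamic optical soliton tunneling. *Phys. Rev. E* 97 (2018), 032218.
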